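\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[a4paper,left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\labelenumi}{(\alph{enumi})}

\def\Prob{\mathrm{P}}
\def\mU{\mathcal{U}}
\def\mP{\mathcal{P}}
\def\rd{\,\mathrm{d}}
\def\R{\mathbb{R}}
\def\Ind{\mathbb{I}}
\DeclareMathOperator{\E}{E}

\title{Posterior predictive p-values with a parameter-free test statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the prior and the model are correct, a posterior predictive p-value can have any distribution that is dominated by the uniform in the convex order. The known construction uses a discrepancy that depends on the parameter. This article determines exactly which distributions arise from a statistic of the data alone, with no continuity assumption. They are the distributions on $[0,1]$ that are dominated by the uniform in the decreasing convex order and have no atom of an explicitly described extremal type. Each is attained, under any atomless prior, with a single real observation serving as its own test statistic. In particular, the false rejection rate at level $\alpha$ can approach $2\alpha$ but never equal it. We also find the exact worst case in two restricted settings. With $k$ parameter values it is $[1+\cos\{\pi/(k+1)\}]\alpha$ for $\alpha\leq 1/3$, and is given by a recursion at every level. For a sufficient statistic with monotone likelihood ratio it is $\alpha/(1-\alpha)$ for $\alpha<1/2$.
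\end{abstract}

\section{Introduction}
\citet{rubin84} suggested checking a Bayesian model by comparing a statistic of the data with its posterior predictive distribution. Let $\theta$ be the parameter, $D$ the data and $f$ a real-valued statistic, and let $D^*$ be a second dataset, drawn independently from the model with the same $\theta$. The check reports
\begin{equation}
P=\Prob\{f(D^*)\geq f(D)\mid D\}. \label{eq:ppp}
\end{equation}
\citet{meng94} and \citet{gelman96} widened the definition by allowing a discrepancy $f(D,\theta)$ in place of $f(D)$. Both versions are known as posterior predictive p-values. We call \eqref{eq:ppp} the \emph{parameter-free} version.

The behaviour of the wider class, when $\theta$ is drawn from the prior and $D$ from the model, is well understood. For continuous discrepancies, \citet{meng94} showed that the p-value is \emph{sub-uniform}, that is, dominated by a uniform variable in the convex order, and deduced that $\Prob(P\leq\alpha)\leq2\alpha$. \citet{dahl06} showed that this bound is sharp. \citet[Theorem 3]{rdl14} then proved that every sub-uniform distribution occurs. More recently, \citet{wang24}, building on \citet{mao19}, gave several representations of the variables dominated by the uniform in the decreasing convex order, for example as averages of three p-values. \citet{barber26} extended the $2\alpha$ bound to Monte Carlo versions of \eqref{eq:ppp} with finitely many replicates.

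The construction of \citet{rdl14} ranks the possible datasets differently for different values of $\theta$, which a statistic of the data cannot do. Those authors asked whether some sub-uniform distributions are out of reach of \eqref{eq:ppp}, and conjectured that this class of p-values admits different bounds. Large-sample theory \citep{robins00} and normal examples \citep{gelman13} point towards conservative behaviour, but we know of no earlier description of the attainable distributions.

This article gives that description (Theorem \ref{thm:main}). Beyond the stochastic order there is exactly one obstruction, which we call a \emph{tight atom}. The result covers all statistics, whether continuous, discrete or mixed, and the construction works for any atomless prior. It also yields the theorem of \citet{rdl14}, and shows that their conclusion holds in full for parameter-free statistics if ties are given half weight (Corollary \ref{cor:mid}).

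The conjecture about bounds has a two-part answer. In general the bound $2\alpha$ becomes strict, but cannot be lowered. It can be lowered if the parameter space is finite, or if the statistic is sufficient and has a monotone likelihood ratio, and in both cases we find the best possible bound. For these two subclasses we determine the worst-case error rate only, and not the whole family of attainable distributions.

Section \ref{sec:main} contains the characterisation, its consequences and an example. Section \ref{sec:finite} deals with finite parameter spaces and Section \ref{sec:mlr} with monotone likelihood ratios. The coupling on which the construction rests is established in the Appendix.

\section{Main results}\label{sec:main}
Throughout, $\theta$ and $D$ take values in standard Borel spaces, the prior is proper, and probabilities refer to the joint distribution given by the prior and the model. It is convenient to work with lower tails, so we put $T=-f(D)$ and let $F_\theta$ be the distribution function of $T$ given $\theta$. Then
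\[P=\E(Q\mid D),\qquad Q=F_\theta(T).\]
Let $V$ be an independent uniform variable on $[0,1]$ and put $U=(1-V)F_\theta(T-)+VF_\theta(T)$. The standard properties of this transform \citep{ruschendorf09}, applied conditionally on $\theta$, are that
\begin{equation}
U\text{ is uniform and independent of }\theta,\qquad U\leq Q,\qquad T=F_\theta^{-1}(U), \label{eq:transform}
\end{equation}
where $F^{-1}(u)=\inf\{t:F(t)\geq u\}$. Here and below, relations between random variables or events hold almost surely. If every $F_\theta$ is continuous then $Q=U$.

We write $\mU$ for the uniform distribution on $[0,1]$ and $\delta_x$ for the point mass at $x$. The convex order $\mu\leq_{cx}\nu$ means that $\int h\rd\mu\leq\int h\rd\nu$ for all convex $h$. The decreasing convex order $\mu\leq_{dcx}\nu$ requires this only for non-increasing convex $h$. For a probability measure $\mP$ on $[0,1]$ with quantile function $q$, define the \emph{gap function}
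\[g(s)=\int_0^s\{q(r)-r\}\rd r,\qquad s\in[0,1].\]
Then $\mP\leq_{dcx}\mU$ if and only if $g\geq0$, and $\mP$ is sub-uniform if and only if, in addition, $g(1)=0$ \citep[Theorems 3.A.5 and 4.A.3]{shaked07}.

Suppose that $g\geq0$ and $g(a)=0$. As $q$ is non-decreasing, we have $0\leq g(s)-g(a)\leq(s-a)\{q(s)-(a+s)/2\}$ for every $s\in(0,1)$. Hence
\begin{equation}
q(s)<a\quad\text{for }s<a,\qquad q(s)>a\quad\text{for }s>a. \label{eq:sep}
\end{equation}

We say that $\mP\leq_{dcx}\mU$ has a \emph{tight atom} if there are $0\leq a<b\leq1$ such that
\[g(a)=g(b)=0\quad\text{and}\quad q\text{ is constant on }(a,b).\]
The constant is then $(a+b)/2$. Informally, the uniform mass on $(a,b)$ has been moved to the midpoint, and no mass has been exchanged with the rest of $[0,1]$. One example is $\delta_{1/2}$. Another is the distribution $\mP_{2\alpha}$ of \citet{rdl14}, which has mass $2\alpha$ at $\alpha$ and density one on $[2\alpha,1]$.

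\subsection{A parameter-free p-value for every distribution without a tight atom}
The theorem of \citet{strassen65} couples any sub-uniform $P$ with a uniform $U$ so that $\E(U\mid P)=P$. In view of \eqref{eq:transform}, we need more: given an independent parameter, the observation should be a strictly increasing function of $U$. Our starting point is the following extension of a construction of \citet{bass83}. Write $\phi_\mu(x)=\int(x-y)_+\,\mu(\mathrm{d}y)$ for the integrated distribution function of $\mu$.

\begin{theorem}[Existence of Bass martingales]\label{thm:bass}
Let $\mu\leq_{cx}\nu$ be probability measures on $[0,1]$ such that $\mu$ is concentrated on $(0,1)$ and $\phi_\mu<\phi_\nu$ on $(0,1)$. Then there are a real random variable $A$, an independent standard normal variable $Z$ and a non-decreasing function $\psi$ such that $\psi(A+Z)$ has distribution $\nu$ and $\E\{\psi(A+Z)\mid A\}$ has distribution $\mu$.
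\end{theorem}

This is the case of a single irreducible component in \citet[Theorems 1.5 and 3.1]{backhoff20}; see \citet{backhoff23} for higher dimensions. From it we derive the coupling that we need.

\begin{theorem}\label{thm:coupling}
Let $\mP$ be a probability measure on $[0,1]$ with $g>0$ on $(0,1)$, whose restriction to $[0,1)$ is neither zero nor concentrated at one point. Put $c=1-\{2g(1)\}^{1/2}$ and, for $u\in(0,1)$,
\[\rho(u)=\begin{cases}u & u<c,\\ 1 & u\geq c.\end{cases}\]
Let $R$ be the range of $\rho$, let $\theta$ and $W$ be independent uniform variables on $(0,1)$, and put $X=\rho(W)$. Then there is a measurable function $\tau:(0,1)\times R\to(0,1)$, strictly increasing in each argument, such that $\E\{X\mid\tau(\theta,X)\}$ has distribution $\mP$. If $g(1)=0$, then $\tau(x,X)$ is also absolutely continuous for every $x\in(0,1)$.
\end{theorem}

The proof is in the Appendix. The idea is to read the Bass martingale backwards. Unless $A$ is constant, its conditional distribution given $A+Z=y$ increases strictly with $y$, and we take $\theta$ to be the rank of $A$ within that conditional distribution. The atom of $X$ at one accounts for any excess of the mean of $\mP$ over $1/2$.

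Call a model \emph{scalar} if $\theta$ is uniform on $(0,1)$, $T$ takes values in $(0,1)$, and $D$ is a one-to-one function of $T$. In a scalar model, $P=\E\{F_\theta(T)\mid T\}$.

\begin{lemma}\label{lem:block}
Let $\mP\neq\delta_{1/2}$ be a probability measure on $[0,1]$ with $g>0$ on $(0,1)$. Then $\mP$ is the distribution of $P$ in some scalar model. If $g(1)=0$, the model can be chosen so that every $F_\theta$ is absolutely continuous and $F_\theta(t)$ is non-increasing in $\theta$.
\end{lemma}

\begin{proof}
Suppose first that Theorem \ref{thm:coupling} applies, and let $T=\tau(\theta,X)$. We have $\Prob(X\leq u)=u$ for $u\in R$, and $\tau(\theta,\cdot)$ is strictly increasing. Therefore $F_\theta(T)=X$, and $P=\E(X\mid T)$ has distribution $\mP$. The properties claimed when $g(1)=0$ follow from those of $\tau$.

If $\mP=\delta_1$, take $T=\theta$. The only other case is $\mP=w\delta_p+(1-w)\delta_1$, with $0<w\leq1$ and $p<1$. Here $g(w)=w(p-w/2)$ is positive: by hypothesis if $w<1$, and because $\mP\neq\delta_{1/2}$ if $w=1$. In both of these cases $g(1)>0$, so that only existence has to be shown.

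Choose $\epsilon\in(0,w/2)$ so small that $p'=(pw/2-\epsilon)/(w/2-\epsilon)$ exceeds $w/2$. Note that $p'<p$, and consider
\[\mP'=\frac{(w/2-\epsilon)\delta_{p'}+(w/2)\delta_p+(1-w)\delta_1}{1-\epsilon}.\]
This measure gives mass $w'=(w-\epsilon)/(1-\epsilon)\leq w$ to $[0,1)$. Its gap function is at least $s(p'-s/2)>0$ for $0<s\leq w'$, and increases on $[w',1]$. By the first paragraph, $\mP'$ is attained by a scalar model. In that model, let $B$ be the set of values of $T$ at which the p-value is $p'$, and let $\eta$ be the marginal distribution of $T$ given $T\in B$.

Now enlarge the parameter space. With prior probability $1-\epsilon$, use the model just described. With prior probability $\epsilon$, let the parameter be a point drawn from $\eta$ and let $T$ equal that point, so that $Q=1$. The enlarged parameter can be generated from one uniform variable. On $B$, the two branches contribute the measures $(w/2-\epsilon)\eta$ and $\epsilon\eta$ to the distribution of $T$. The new p-value on $B$ is therefore
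\[\frac{(w/2-\epsilon)p'+\epsilon}{w/2}=p.\]
Outside $B$ it is unchanged, so its distribution is $\mP$.
\end{proof}

A general distribution is handled by cutting it at the zeros of $g$. This is a version of the decomposition into irreducible components of \citet{beiglbock16}.

\begin{theorem}[The distributions of parameter-free p-values]\label{thm:main}
For a probability measure $\mP$ on $[0,1]$, the following are equivalent:
\begin{enumerate}
\item $\mP\leq_{dcx}\mU$ and $\mP$ has no tight atom;
\item $\mP$ is the distribution of \eqref{eq:ppp} for some prior, model and measurable statistic $f$;
\item for every atomless prior there is a model for an observation $D\in(0,1)$ such that $\Prob(D^*\geq D\mid D)$ has distribution $\mP$.
\end{enumerate}
If these conditions hold and $\mP$ is sub-uniform, the sampling distributions in (c) can be taken to be absolutely continuous and stochastically ordered. Consequently, the statistics with continuous sampling distributions attain exactly the sub-uniform distributions without a tight atom.
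\end{theorem}

\begin{proof}
Clearly (c) implies (b). Assume (b). For non-increasing convex $h$, Jensen's inequality and \eqref{eq:transform} give $\E\{h(P)\}\leq\E\{h(Q)\}\leq\E\{h(U)\}$, so that $\mP\leq_{dcx}\mU$. If the $F_\theta$ are continuous, this holds for every convex $h$. So far the argument is that of \citet{meng94} and \citet[Lemma 3]{rdl14}.

Let $s$ be a zero of $g$. By \eqref{eq:sep}, $\Prob(P<s)=s$, $\Prob(P=s)=0$ and
\[\frac{s^2}{2}=\int_0^sq(r)\rd r=\E\{P\,\Ind(P<s)\}=\E\{Q\,\Ind(P<s)\}\geq\E\{U\,\Ind(P<s)\}\geq\frac{s^2}{2}.\]
The last inequality holds because, among events of probability $s$, the integral of $U$ is minimised by $\{U<s\}$, and by that event only. It follows that $\{P<s\}=\{U<s\}$, and that $Q=U$ on this event.

Suppose there is a tight atom, with endpoints $a<b$ and midpoint $p$. Taking $s=a$ and $s=b$, we find that $B=\{a<P<b\}$ coincides with $\{a<U<b\}$, and that $P=p$ and $Q=U$ on $B$. Both $B$ and $T$ are determined by $D$. Thus, by \eqref{eq:transform},
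\begin{align*}
0&=\E\{(Q-P)\arctan(T)\,\Ind_B\}\\
&=\E\int_a^b(u-p)\{\arctan F_\theta^{-1}(u)-\arctan F_\theta^{-1}(p)\}\rd u,
\end{align*}
where we also used $\int_a^b(u-p)\rd u=0$. The integrand is non-negative, so $F_\theta^{-1}$ is constant on $(a,b)$ for almost every $\theta$. But then $Q=F_\theta\{F_\theta^{-1}(U)\}\geq b>U$ on $B$, a contradiction. This proves (a).

Now assume (a). Let $C=\{s\in(0,1):g(s)=0\}$, and let $I_n=(a_n,b_n)$ be the components of $(0,1)\setminus C$, with lengths $\ell_n$. For each $n$ we have $g(a_n)=0$, and either $g(b_n)=0$ or $b_n=1$. By \eqref{eq:sep},
\[q_n(s)=\{q(a_n+\ell_ns)-a_n\}/\ell_n\]
is the quantile function of a probability measure $\mP_n$ on $[0,1]$. Its gap function, $g(a_n+\ell_ns)/\ell_n^2$, is positive on $(0,1)$. Moreover $\mP_n\neq\delta_{1/2}$, since otherwise $I_n$ would give a tight atom. Lemma~\ref{lem:block} supplies a scalar model for $\mP_n$, with statistic $T_n$ and distribution functions $F_{n,\theta}$.

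We combine these models using a single uniform parameter $\theta$. Given $\theta$, let $T$ have density one on $C$, and let it fall in $I_n$ with probability $\ell_n$, in which case it is distributed as $a_n+\ell_nT_n$ given $\theta$. Then
\[F_\theta(t)=\begin{cases}t & t\in C,\\ a_n+\ell_nF_{n,\theta}\{(t-a_n)/\ell_n\} & t\in I_n.\end{cases}\]
The event $\{T\in I_n\}$ is independent of $\theta$. Conditionally on it, $(\theta,(T-a_n)/\ell_n)$ follows the $n$th model, so $(P-a_n)/\ell_n$ has distribution $\mP_n$. Equivalently, $P$ given $T\in I_n$ is distributed as $q(W)$ given $W\in I_n$, where $W$ is uniform. On $\{T\in C\}$ we have $P=T$. By \eqref{eq:sep}, $q(s)=s$ at every $s\in C$ where $q$ is continuous, and hence almost everywhere on $C$. Altogether, $P$ is distributed as $q(W)$, which has distribution $\mP$.

To obtain (c), put $D=1-T$. Under any atomless prior, some measurable function of the parameter is uniform on $(0,1)$, and we let the model depend on the parameter through that function. Finally, if $\mP$ is sub-uniform then $g(b_n)=0$ for all $n$, so $F_\theta$ inherits absolute continuity and monotonicity in $\theta$ from Lemma \ref{lem:block}.
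\end{proof}

\subsection{Consequences of the characterisation}
Theorem \ref{thm:main} confirms that some sub-uniform distributions are unattainable. However, it admits every atomless one, and the exceptions are too few to allow a smaller error bound.

\begin{corollary}\label{cor:two}
Every sub-uniform distribution is a limit, in total variation, of distributions of \eqref{eq:ppp} with absolutely continuous statistics. For $0<\alpha\leq1/2$, every p-value of the form \eqref{eq:ppp} satisfies $\Prob(P\leq\alpha)<2\alpha$, and the supremum of this probability is $2\alpha$.
\end{corollary}

\begin{proof}
By \eqref{eq:sep}, a distribution with a tight atom gives no mass to $(a,(a+b)/2)$. So if $\mP$ is sub-uniform and $0<\epsilon<1$, the sub-uniform distribution $(1-\epsilon)\mP+\epsilon\mU$ has no tight atom and is attainable. Taking $\mP=\mP_{2\alpha}$ gives $\Prob(P\leq\alpha)=(2-\epsilon)\alpha$. Conversely, if $\Prob(P\leq\alpha)\geq2\alpha$ then $q\leq\alpha$ on $(0,2\alpha)$. As $g(2\alpha)\geq0$, this forces $q=\alpha$ on that interval and $g(2\alpha)=0$, which is a tight atom.
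\end{proof}

The obstruction disappears if ties are given half weight, as in the mid-p-value of \citet{lancaster52}, whose relation to the convex order is studied by \citet{rhl19}. It also disappears if the discrepancy can depend on the parameter.

\begin{corollary}\label{cor:mid}
The possible distributions of
\[P_{\mathrm{mid}}=\Prob\{f(D^*)>f(D)\mid D\}+\tfrac12\Prob\{f(D^*)=f(D)\mid D\}\]
are exactly the sub-uniform distributions. The possible distributions of $\Prob\{f(D^*,\theta)\geq f(D,\theta)\mid D\}$ are exactly the $\mP\leq_{dcx}\mU$ on $[0,1]$, and the sub-uniform ones are attained with absolutely continuous discrepancies.
\end{corollary}

\begin{proof}
Necessity follows from Jensen's inequality as before, noting that $P_{\mathrm{mid}}=\E(U\mid D)$. For sufficiency, repeat the construction in Theorem \ref{thm:main}. Only the intervals with $\mP_n=\delta_{1/2}$ need a new model, and on these the p-value has to equal $(a_n+b_n)/2$.

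For $P_{\mathrm{mid}}$, take $T_n=1/2$. For the second statement, take $T_n$ to be uniform whatever the value of $\theta$, and add to the parameter a fair coin that has no effect on the data. Let the discrepancy be $-T$, except when the coin shows heads and $T$ lies in one of these intervals, in which case let it be $-(a_n+b_n-T)$. The reflection leaves the sampling distribution unchanged. On such an interval, the p-value given the parameter is $T$ or $a_n+b_n-T$, each with posterior probability $1/2$.
\end{proof}

The second statement contains the existence part of \citet[Theorem 3]{rdl14}, and is closely related to the representations in \citet{wang24}. The next lemma shows that the prior in Theorem \ref{thm:main}(c) has to be atomless, because an atom limits how closely $P$ can concentrate around $1/2$.

\begin{lemma}
If the prior has an atom of mass $w$ and $P$ in \eqref{eq:ppp} is sub-uniform, then $\E|P-1/2|\geq w/4$. In particular, $P$ cannot be uniform on $[1/2-\epsilon,1/2+\epsilon]$ for $\epsilon<w/2$.
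\end{lemma}

\begin{proof}
Since $\E(Q)=1/2$, we have $Q=U$, so $F_\theta$ is continuous for almost every $\theta$. Choose $t$ such that $F_\theta(t)=1/2$ at the atom. Then
\[\tfrac12\E|P-\tfrac12|\geq\E\{(\tfrac12-P)\Ind(T\leq t)\}=\E\int_0^{F_\theta(t)}(\tfrac12-u)\rd u=\tfrac12\E[F_\theta(t)\{1-F_\theta(t)\}]\geq\frac w8.\qedhere\]
\end{proof}

\subsection{A constructive example}\label{sec:example}
Error rates above $\alpha$ already occur in a familiar conjugate model. Fix $p\in(0,1/2)$ and put $\lambda=1/p-2$. Let $\theta$ have the Pareto density $\lambda\theta^{-\lambda-1}$ on $(1,\infty)$, let $D$ be uniform on $(0,\theta)$, and take $f(D)=D$. Given $D=d>1$, the posterior density is $(\lambda+1)d^{\lambda+1}\theta^{-\lambda-2}$ on $(d,\infty)$. Hence
\begin{equation}
P=1-\E(D/\theta\mid D)=\frac1{\lambda+2}=p\quad\text{on }\{D>1\},\qquad\Prob(D>1)=\frac1{\lambda+1}=\frac p{1-p}. \label{eq:pareto}
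\end{equation}

Now let $\alpha\leq p$. Given $\theta$, draw $D$ as above with probability $\alpha/p$, and otherwise uniformly from $(-1,0)$. Both quantities in \eqref{eq:pareto} are multiplied by $\alpha/p$, so $P=\alpha$ on an event of probability $\alpha/(1-p)$. This tends to $2\alpha$ as $p\to1/2$.

\section{Finite parameter spaces}\label{sec:finite}
With a parameter-dependent discrepancy, two parameter values are enough to attain $2\alpha$ \citep[Section 2.3]{rdl14}. For \eqref{eq:ppp}, the worst case depends on the number of values.

Fix $k\geq1$ and $\alpha\in(0,1)$. Put $m=(1-\alpha)/\alpha$ and
\[\chi(\lambda)=\max_{0\leq x\leq m}(x-\lambda x^2/2)=\begin{cases}m-\lambda m^2/2 & \lambda\leq1/m,\\ 1/(2\lambda) & \lambda\geq1/m,\end{cases}\]
with $\chi(\infty)=0$. This function is continuous and strictly decreasing. For $v\in\R$, define
\begin{equation}
\lambda_k=\infty,\qquad\lambda_{i-1}=2\{v-\chi(\lambda_i)\},\quad i=k,\ldots,1. \label{eq:rec}
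\end{equation}
By induction, $\lambda_0$ is continuous and strictly increasing in $v$, non-positive at $v=0$ and positive at $v=m$. Let $v_k(\alpha)$ be the unique value of $v$ at which $\lambda_0=0$.

\begin{theorem}\label{thm:finite}
Suppose that $f(D)$ has at most $k$ distinct sampling distributions, as happens when $\theta$ takes at most $k$ values. Then, for $\alpha\in(0,1)$,
\[\Prob(P\leq\alpha)\leq\{1+v_k(\alpha)\}\alpha.\]
For each $k$ and $\alpha$, equality holds in some model with $k$ parameter values and absolutely continuous sampling distributions. If $\alpha\leq1/3$, then $v_k(\alpha)=\cos\{\pi/(k+1)\}$.
\end{theorem}

At the usual levels, the factor $2$ is thus replaced by $3/2$ when $k=2$, and by $1+1/\sqrt2$ when $k=3$.

\begin{proof}
Label the sampling distributions of $T$ as $F_1,\ldots,F_k$, in such a way that $t_i=F_i^{-1}(\alpha)$ is non-decreasing in $i$. Let $J$ be the label of $F_\theta$ and put $w_i=\Prob(J=i)$, allowing zero weights. Let $B=\{P\leq\alpha\}$ and define $x_i\in[0,m]$ by
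\[\alpha x_i=\Prob(B\cap\{U>\alpha\}\mid J=i),\]
with $x_i=0$ if $w_i=0$. Then $\Prob(B)\leq\alpha(1+\sum_iw_ix_i)$.

The event $B_j=B\cap\{T\geq t_j\}$ is determined by $D$, so $\E\{(Q-\alpha)\Ind_{B_j}\}=\E\{(P-\alpha)\Ind_{B_j}\}\leq0$. Now $Q\geq\alpha$ if and only if $T\geq t_J$. Together with $Q\geq U$, this gives
\[(Q-\alpha)_+\Ind_{B_j}\geq(U-\alpha)_+\Ind_B\,\Ind(J\geq j),\qquad(\alpha-Q)_+\Ind_{B_j}\leq(\alpha-U)_+\Ind(J>j).\]
Given $J=i$, the variable $U$ is uniform. So $(\alpha-U)_+$ has conditional mean $\alpha^2/2$, and $(U-\alpha)_+\Ind_B$ has conditional mean at least $(\alpha x_i)^2/2$. Therefore
\begin{equation}
\sum_{i\geq j}w_ix_i^2\leq\sum_{i>j}w_i,\qquad j=1,\ldots,k. \label{eq:budget}
\end{equation}
In particular $x_k=0$.

Take $v=v_k(\alpha)$ in \eqref{eq:rec}. The recursion iterates a strictly increasing map, and $\lambda_{k-1}<\lambda_k$, so $0=\lambda_0<\lambda_1<\cdots<\lambda_k$. Multiplying \eqref{eq:budget} by $\lambda_j-\lambda_{j-1}$ and summing over $j<k$, we get $\sum_{i<k}\lambda_iw_ix_i^2\leq\sum_{i\leq k}\lambda_{i-1}w_i$. Hence
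\begin{equation}
\sum_iw_ix_i\leq\sum_{i<k}w_i\{\chi(\lambda_i)+\lambda_ix_i^2/2\}\leq\sum_{i\leq k}w_i\{\chi(\lambda_i)+\lambda_{i-1}/2\}=v_k(\alpha), \label{eq:dual}
\end{equation}
which proves the bound.

For attainment, choose $x_i=\min(m,1/\lambda_i)$ for $i<k$, $x_k=0$, and prior weights satisfying $w_{i+1}=w_ix_i^2$ for $i<k$. Then equality holds throughout \eqref{eq:budget} and \eqref{eq:dual}. Let the data consist of $T$ alone, with
\[F_i(t)=\begin{cases}0 & t\leq i-1,\\
\alpha[1+\sin\{\pi(t-i)/2\}] & i-1\leq t\leq i,\\
\alpha[1+x_i\sin\{\pi(t-i)/2\}] & i\leq t\leq i+1,\\
\alpha(1+x_i) & i+1\leq t\leq k+1,\end{cases}\]
and with any remaining mass spread uniformly over $[k+1,k+2]$. At $T=t$,
\[P-\alpha=\frac{\sum_iw_iF_i'(t)\{F_i(t)-\alpha\}}{\sum_iw_iF_i'(t)}.\]
On $(0,1)$ this is $F_1(t)-\alpha\leq0$. On $(i,i+1)$, for $1\leq i<k$, only $F_i$ and $F_{i+1}$ vary, and
\[w_i\{F_i(t)-\alpha\}^2+w_{i+1}\{F_{i+1}(t)-\alpha\}^2=\alpha^2w_{i+1}.\]
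Differentiating shows that $P=\alpha$ there. Thus $\Prob(P\leq\alpha)\geq\Prob(T\leq k)=\alpha(1+\sum_iw_ix_i)$, which equals the bound.

Finally, let $\alpha\leq1/3$, so that $m\geq2$. Put $\omega=\pi/(k+1)$ and $\lambda_i=\sin(i\omega)/\sin\{(i+1)\omega\}$, with $\lambda_0=0$ and $\lambda_k=\infty$. Then $\lambda_{i-1}+1/\lambda_i=2\cos\omega$ for $1\leq i\leq k$. In particular $1/\lambda_i\leq m$, so $\chi(\lambda_i)=1/(2\lambda_i)$, and \eqref{eq:rec} holds with $v=\cos\omega$.
\end{proof}

If the prior is uniform on $k$ points, then \eqref{eq:budget} gives $x_k=0$ and $\sum_{i<k}x_i^2\leq k-1$. The Cauchy--Schwarz inequality yields $\Prob(P\leq\alpha)\leq(2-1/k)\alpha$. For $\alpha\leq1/2$, the same construction with $x_1=\cdots=x_{k-1}=1$ attains this value.

\section{Monotone likelihood ratios}\label{sec:mlr}
By Theorem \ref{thm:main} and Corollary \ref{cor:two}, stochastic ordering of the sampling distributions does not reduce the worst-case error rate. Ordering by likelihood ratio removes almost all of the excess at small levels. Suppose that $\theta$ is real and that $T$ has jointly measurable densities $p(t\mid\theta)$ with respect to a $\sigma$-finite measure. We say that the statistic has a monotone likelihood ratio if, possibly after replacing $\theta$ by $-\theta$,
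\begin{equation}
p(t\mid\theta)\,p(t'\mid\theta')\geq p(t\mid\theta')\,p(t'\mid\theta)\qquad\text{for }t<t',\ \theta<\theta'. \label{eq:mlr}
\end{equation}
The next result applies, for example, to the canonical statistic of any one-parameter exponential family, at any sample size.

\begin{theorem}\label{thm:mlr}
Suppose that $f(D)$ is sufficient and has a monotone likelihood ratio. Then, for every prior and every $\alpha\in(0,1/2)$,
\[\Prob(P\leq\alpha)\leq\frac{\alpha}{1-\alpha}.\]
For each such $\alpha$, equality holds in the uniform model with a suitable Pareto prior.
\end{theorem}

\begin{proof}
Put $T^*=-f(D^*)$. We consider only those $t$ at which the marginal density of $T$ is positive and finite, a set of probability one. For these, Bayes' formula defines
\[K(t,x)=\Prob(T^*\leq x\mid T=t)=\E\{F_\theta(x)\mid T=t\}.\]
By sufficiency, $P=K(T,T)$. The likelihood ratio order implies the usual stochastic order \citep[Theorem 1.C.1]{shaked07}. So \eqref{eq:mlr} shows both that $F_\theta(x)$ is non-increasing in $\theta$ and that the posterior is stochastically non-decreasing in $t$. Hence $K(t,x)$ is non-increasing in $t$.

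Let $B=\{t:K(t,t)\leq\alpha\}$ and $b=\Prob(T\in B)$. As $(T,T^*)$ is exchangeable,
\[\Prob(T^*\in B,\ T\leq T^*)=\Prob(T\in B,\ T^*\leq T)\leq\alpha b.\]
On the other hand, with the convention that an empty supremum is zero,
\[\Prob(T^*\in B,\ T^*<t\mid T=t)\leq\sup_{s\in B,\,s<t}K(t,s)\leq\sup_{s\in B,\,s<t}K(s,s)\leq\alpha.\]
Integrating over $t$ and adding the two bounds gives $b=\Prob(T^*\in B)\leq\alpha b+\alpha$, as required. Equality is shown by \eqref{eq:pareto} with $p=\alpha$.
\end{proof}

\section{Discussion}
Requiring the test statistic to be a function of the data removes only the distributions with a tight atom. The requirement therefore gives no practical protection against false rejection, and doubling remains the best correction that is valid for all models.

Assumptions on the model do give protection. Under the conditions of Theorem \ref{thm:mlr}, the odds $P/(1-P)$ form a conservative p-value, and rejecting when $P\leq0.05$ has error rate at most $1/19$, compared with the general bound of $1/10$. With $k$ parameter values, Theorem \ref{thm:finite} gives a gain that is substantial for small $k$ and of order $k^{-2}$ for large $k$.

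Two questions remain open. One is to describe all the attainable distributions for a fixed prior with atoms, or under a monotone likelihood ratio. The other is whether a bound like that of Theorem \ref{thm:mlr} holds for a useful class of models with several parameters.

\appendix
\section*{Appendix}
\begin{proof}[Proof of Theorem \ref{thm:coupling}]
Let $w=\mP([0,1))>0$, so that $q<1$ on $(0,w)$ and $q=1$ on $(w,1)$. The mean of $\mP$ is less than one, so $g(1)<1/2$ and $c>0$. If $g(1)=0$, then $c=w=1$ by \eqref{eq:sep}. If $g(1)>0$, then $0<g(w)=g(1)-(1-w)^2/2$, which gives $c<w$.

\emph{Step 1: applying Theorem \ref{thm:bass}.} The choice of $c$ gives $\int_0^1(q-\rho)=g(1)-(1-c)^2/2=0$. Hence
\[\int_0^s\{q(r)-\rho(r)\}\rd r=\begin{cases}g(s) & s\leq c,\\ \int_s^1\{1-q(r)\}\rd r & s\geq c.\end{cases}\]
This is positive for $0<s<w$ and zero at $s=w$. Let $\mu$ and $\nu$ be the distributions of $q(wW)$ and $\rho(wW)$, and put $M_\mu(s)=\int_0^sq(wr)\rd r$ and $M_\nu(s)=\int_0^s\rho(wr)\rd r$. Then $M_\mu>M_\nu$ on $(0,1)$, with equality at both endpoints. By monotonicity of $q$,
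\[\phi_\mu(x)=\max_{0\leq s\leq1}\{xs-M_\mu(s)\},\]
and likewise for $\nu$. So $\phi_\mu\leq\phi_\nu$ and, the means being equal, $\mu\leq_{cx}\nu$.

Fix $x\in(0,1)$. If the maximum above is attained at some $s\in(0,1)$, then $\phi_\mu(x)<\phi_\nu(x)$. Otherwise $\phi_\mu(x)=\max\{0,x-M_\nu(1)\}$. This is again less than $\phi_\nu(x)$, because $\nu$ has mass on both sides of $x$. Finally, $q>0$ by \eqref{eq:sep}, so $\mu$ is concentrated on $(0,1)$.

Let $A$, $Z$ and $\psi$ be given by Theorem \ref{thm:bass}, and put $Y=A+Z$. The distribution function $G$ of $Y$ is continuous and strictly increasing. The non-decreasing function $\psi\circ G^{-1}$ maps $\mU$ to $\nu$, so it agrees almost everywhere with the quantile function of $\nu$. Thus $\psi(Y)=\rho\{wG(Y)\}$. We can write $A=\xi(S)$, where $\xi$ is non-decreasing and $S$ is uniform on $(0,1)$ and independent of $Z$. By hypothesis $\mu$ is not a point mass, so $\xi$ is not almost everywhere constant.

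\emph{Step 2: reversing the coupling.} Put $e(r,y)=\exp\{y\xi(r)-\xi(r)^2/2\}$. By Bayes' formula, the distribution function of $S$ given $Y=y$ is
\[H(s,y)=\frac{\int_0^se(r,y)\rd r}{\int_0^1e(r,y)\rd r},\qquad s\in[0,1],\]
and we set $H(s,y)=1$ for $s>1$. For $y$ in a bounded set, $e$ and $\partial_ye=\xi e$ are bounded uniformly in $r$. So $H$ is Lipschitz in $s$, uniformly for bounded $y$, and $\partial_yH$ exists and is jointly continuous. For $0<s<1$,
\[\frac{\partial}{\partial y}\log\frac{H(s,y)}{1-H(s,y)}=\frac{\int_0^s\xi(r)e(r,y)\rd r}{\int_0^se(r,y)\rd r}-\frac{\int_s^1\xi(r)e(r,y)\rd r}{\int_s^1e(r,y)\rd r}.\]
The first ratio is at most $\xi(s)$ and the second is at least $\xi(s)$. They can be equal only if $\xi$ is almost everywhere constant. Therefore
\begin{equation}
\partial_yH(s,y)<0\qquad\text{for }0<s<1,\ y\in\R. \label{eq:strict}
\end{equation}

\emph{Step 3: constructing $\tau$.} Define a pair $(\tilde T,\tilde X)$ as follows. With probability $w$, it equals $(wS,\rho\{wG(Y)\})$. With probability $1-w$, $\tilde T$ is uniform on $(w,1)$ and $\tilde X=1$. As $c\leq w$, the variable $\tilde X$ is distributed as $X$. By Step 1, $\E(\tilde X\mid\tilde T)$ has distribution $w\mu+(1-w)\delta_1=\mP$.

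For $t\in[0,1]$, a version of the distribution function of $\tilde T$ given $\tilde X=u$ is
\begin{align*}
L(t,u)&=H\{t/w,G^{-1}(u/w)\},\qquad0<u<c,\\
L(t,1)&=\frac1{1-c}\left[\int_c^wH\{t/w,G^{-1}(r/w)\}\rd r+(t-w)_+\right],
\end{align*}
where the second line is needed only if $c<1$. Each $L(\cdot,u)$ is a continuous distribution function on $[0,1]$. For $0<t<w$, \eqref{eq:strict} shows that $L(t,u)$ is strictly decreasing in $u\in R$. This includes the point $u=1$, since $L(t,1)\leq H\{t/w,G^{-1}(c/w)\}$ for such $t$.

Define $\tau(x,u)=\min\{t:L(t,u)\geq x\}$. This function is measurable, takes values in $(0,1)$ and satisfies $L\{\tau(x,u),u\}=x$, so it is strictly increasing in $x$. Let $u<u'$ be points of $R$. Then $u<c$, so $t=\tau(x,u)$ lies in $(0,w)$. Hence $L(t,u')<L(t,u)=x$, which implies $\tau(x,u')>t$. Thus $\tau$ is also strictly increasing in $u$. By construction, $(\tau(\theta,X),X)$ is distributed as $(\tilde T,\tilde X)$, and so $\E\{X\mid\tau(\theta,X)\}$ has distribution $\mP$.

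\emph{Step 4: absolute continuity.} Suppose that $g(1)=0$, so that $c=w=1$. Fix $x$ and put $\sigma(y)=\tau\{x,G(y)\}$. Then $\tau(x,X)$ is distributed as $\sigma(Y)$, and $H\{\sigma(y),y\}=x$ for all $y$. Being monotone, $\sigma$ maps any compact interval $I$ into a compact subinterval of $(0,1)$. By Step 2, there are constants $\kappa,\kappa'>0$ such that, for $y<y'$ in $I$,
\[0=H\{\sigma(y'),y'\}-H\{\sigma(y),y\}\leq\kappa\{\sigma(y')-\sigma(y)\}-\kappa'(y'-y).\]
The inverse of $\sigma$ is therefore Lipschitz on $\sigma(I)$. It follows that the preimage under $\sigma$ of a Lebesgue null set is null. Since $Y$ has a density, so does $\sigma(Y)$.
\end{proof}

\end{document}
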